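\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,enumerate,times}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notat}[thm]{Notation}
\numberwithin{equation}{section}

\title{The cost of sequentializing an automata network in a prescribed order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
It was conjectured in~\cite{BGPST} that $\lfloor n/2\rfloor$ additional
automata always suffice to simulate a Boolean network of $n$ automata by
sequential updates in a prescribed order. We disprove this, over every
alphabet. We also remove the logarithmic error term from the upper bound
in~\cite{Br}, and show that the worst-case cost is exactly $\lceil n/2\rceil$
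for all large odd $n$, and for all $n\geq 2$ if the alphabet is large.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
An automata network with $n$ automata over an alphabet $A$ of size $q$ is a map
$h\colon A^n\to A^n$. If the coordinates are overwritten one after the other,
instead of simultaneously, then information which is still needed may get lost.
Already the exchange of two coordinates cannot be carried out in this way, but
it can once an additional coordinate is available. Let $\kappa_{n,q}$ be the
number of additional coordinates needed in the worst case, when the order of
the updates is prescribed.

This number was introduced for $q=2$ by Bridoux, Guillon, Perrot, Sen\'e and
Theyssier~\cite{BGPST}. They expressed it in terms of the chromatic number of a
graph, proved that $\lfloor n/2\rfloor\leq\kappa_{n,2}\leq 2n/3+2$, and
conjectured that the lower bound is sharp. In support of the conjecture, they
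showed that the cliques of their graph never give a better lower bound, and
that $n/2+1$ additional automata suffice if $h$ is bijective.
Bridoux~\cite{Br} extended the theory to arbitrary alphabets and proved that
$$\kappa_{n,q}\leq\lceil n/2+\log_q(n/2+1)\rceil,$$
which is the best general upper bound known to us.

We show that the conjecture fails for every odd $n\geq 7$, and that its
analogue for $q\geq 3$ fails for every odd $n\geq 3$. However, it only fails by
one: we prove that $\kappa_{n,q}\leq\lfloor n/2\rfloor+1$ if $q\geq 3$ or if
$n$ is large. This determines $\kappa_{n,q}$ for all large odd $n$ and all $q$.
For even $n$ the conjectured value turns out to be correct as soon as $q$
exceeds an absolute constant. These results are collected in
Theorem~\ref{thm:main}.

We stress that they do not determine every $\kappa_{n,q}$. For even $n$ and
small $q$ the two values $n/2$ and $n/2+1$ both remain possible, and for $q=2$
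our upper bound is only proved for large $n$. We also say nothing new about the
variant, studied in~\cite{Br}, in which the order of the updates may be chosen
depending on $h$.

The upper bounds are probabilistic and use several ideas from elsewhere. Giving
each output a few random colours, and then applying Hall's theorem, is modelled
on the memory replication scheme of Upfal and Wigderson~\cite{UW}. For $q=2$
there are only two colours per output, as in cuckoo hashing~\cite{PR}, and the
obstructions that we count are a version of the bicycles of Chv\'atal and
Reed~\cite{CR}. For even $n$ we use repeated random splitting, a method which
is familiar from edge colouring~\cite{KS}.

It would be interesting to know whether $\kappa_{n,2}=n/2$ for even $n$. Our
counterexamples depend on a clique of maximal size that is spread over two sets
of inputs, and we know of no substitute for it in the even case.

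\section{Automata networks}
This section recalls the definition of the cost of sequentialization and its
description by graph colourings, both of which are due to~\cite{BGPST} for
$q=2$ and to~\cite{Br} in general. The proofs are short, so we include them.
We then fix some terminology.

\subsection{Sequential updates}
Throughout, $A=\{0,\ldots,q-1\}$ with $q\geq 2$. For $x\in A^n$ we write
$x_{\leq i}=(x_1,\ldots,x_i)$, and we define $x_{<i}$, $x_{>i}$ and
$x_{\geq i}$ likewise. Given $h\colon A^n\to A^n$, we call the elements of its
domain \emph{inputs} and the elements of its codomain \emph{outputs}. The
output of an input $x$ is $h(x)$.

\begin{defn}\cite{BGPST,Br}
A \emph{sequentialization} of $h$ with $m$ additional automata consists of a
map $f\colon A^{n+m}\to A^{n+m}$ and an ordering of $\{1,\ldots,n+m\}$, in
which $1,\ldots,n$ appear in their natural order, with the following property.
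Start with any $(x,z)\in A^n\times A^m$. Run once through the indices $i$ in
the given order, each time replacing the $i$th coordinate by the value of $f_i$
on the current configuration. Then the first $n$ coordinates of the final
configuration are $h(x)$.

The least possible $m$ is denoted $\kappa(h)$, and $\kappa_{n,q}$ is the
maximum of $\kappa(h)$ over all $h\colon A^n\to A^n$.
\end{defn}
\noindent Prescribing another order on $\{1,\ldots,n\}$ gives the same maximum,
because we can relabel the coordinates.

\subsection{The confusion graph}
\begin{defn}\cite{BGPST,Br}
Two inputs $x,x'$ \emph{collide at level $i$} if
$$h(x)\neq h(x'),\qquad h(x)_{\leq i}=h(x')_{\leq i},\qquad x_{>i}=x'_{>i}.$$
The \emph{confusion graph} $G_h$ has the inputs as its vertices, and two inputs
are adjacent if they collide at some level.
\end{defn}
\noindent There are no collisions at the levels $0$ and $n$.

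\begin{lem}\cite{BGPST,Br}
\label{lem:chromatic}
We have $\kappa(h)=\lceil\log_q\chi(G_h)\rceil$.
\end{lem}
\begin{proof}
Let $c\colon A^n\to A^m$ be a proper colouring of $G_h$. Update the additional
automata first, writing $c(x)$ into them. Just before coordinate $i+1$ is
updated, the configuration should be $(h(x)_{\leq i},x_{>i},c(x))$. Since $c$
is proper, this configuration determines $h(x)$. Hence we can define $f_{i+1}$
on it to be $h(x)_{i+1}$.

Conversely, take a sequentialization and let $c(x)\in A^m$ be the final state
of the additional automata when we start from $(x,0)$. Suppose that $x$ and
$x'$ collide at level $i$ and that $c(x)=c(x')$. Just after coordinate $i$ has
been updated, each additional automaton is either still $0$ or already in its
final state. So the two configurations coincide at that moment, which gives the
contradiction $h(x)=h(x')$. Thus $c$ is proper.
\end{proof}

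\begin{lem}\cite{BGPST,Br}
\label{lem:basic}
We have $\lfloor n/2\rfloor\leq\kappa_{n,q}\leq\kappa_{n+1,q}$.
\end{lem}
\begin{proof}
Given $h$, put $h'(x,a)=(h(x),0)$ for $a\in A$. Then $x\mapsto(x,0)$ embeds
$G_h$ into $G_{h'}$, which proves the second inequality. For the first, we may
therefore assume that $n=2k$. Take $h(u,v)=(v,u)$ for $u,v\in A^k$. The $q^k$
inputs $(u,0)$ collide pairwise at level $k$.
\end{proof}

\begin{rem}
In~\cite{BGPST} the prescribed schedule may also update several coordinates
at once. This only removes some of the levels from the definition of the graph,
so it does not change the worst case.
\end{rem}

\subsection{Rows, stacks and blocks}
\begin{notat}
From now on, $k=\lfloor n/2\rfloor\geq 1$ and $N=q^k$.
\begin{itemize}
\item A \emph{row} is the set of all inputs with a given value of $x_{>k}$. It
has $N$ elements and is the union of $q$ \emph{lines}, a line being the set of
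all inputs with a given value of $x_{\geq k}$.
\item A \emph{stack} is the set of all inputs with a given value of $x_{>k+1}$.
It is the union of $q$ rows.
\item A \emph{block} is the set of all outputs $y$ with a given value of
$y_{\leq k+1}$. If $n$ is odd, it has $N$ elements.
\end{itemize}
\end{notat}
\noindent Inputs which collide at a level $\leq k$ lie in the same row, and in
the same line if the level is $<k$. Inputs which collide at a level $>k$ have
their outputs in the same block.

\section{Networks which need one more automaton}
In this section $n=2k+1$. Let $B$ and $C$ be the blocks with
$y_{\leq k+1}=(0,\ldots,0,0)$ and $y_{\leq k+1}=(0,\ldots,0,1)$, respectively.
Our networks take all their values in $B\cup C$. We describe them by listing
the images of a few rows. These can be arbitrary non-empty subsets of $B\cup C$
with at most $N$ elements, and the values on the other rows do not matter.

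By the levels $k$, $k+1$ and $k+2$ respectively, two inputs with different
outputs are adjacent in each of the following situations:
\begin{enumerate}[(R1)]
\item they lie in the same row;
\item they lie in the same stack and their outputs lie in the same block;
\item they agree in all coordinates after $k+2$ and their outputs agree in the
first $k+2$ coordinates.
\end{enumerate}

\begin{lem}
\label{lem:tight}
Suppose that $G_h$ is properly coloured with $N$ colours and that the image of
some stack contains a whole block. Then, within that stack, all inputs with a
given output in that block have the same colour. This defines a bijection from
the block to the set of colours.
\end{lem}
\begin{proof}
By (R2), the sets of colours belonging to the $N$ outputs of the block are
pairwise disjoint. They are non-empty and there are only $N$ colours.
\end{proof}

\begin{prop}
\label{prop:lower3}
If $q\geq 3$ and $k\geq 1$, there is a network $h$ with $\chi(G_h)>N$.
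\end{prop}
\begin{proof}
Write $B=\{b_1,\ldots,b_N\}$ and $C=\{c_1,\ldots,c_N\}$. Give three rows of one
stack the images
$$\{b_1,c_1,\ldots,c_{N-1}\},\qquad\{c_N,b_1,\ldots,b_{N-1}\},\qquad\{b_N\}.$$
Suppose that $N$ colours suffice. Lemma~\ref{lem:tight} applies to both $B$ and
$C$, so every output has a single colour in this stack and $C$ uses all the
colours. But (R1) says that the colour of $b_1$ differs from that of every
$c_i$.
\end{proof}

For $q=2$ a stack has only two rows, and we need two stacks.

\begin{prop}
\label{prop:lower2}
If $q=2$ and $k\geq 3$, there is a network $h$ with $\chi(G_h)>N$.
\end{prop}
\begin{proof}
Let $B_0\subset B$ and $C_0\subset C$ be the subsets defined by $y_{k+2}=0$.
Both have $N/2\geq 4$ elements. Choose distinct $d_0,d_1,e\in B_0$ and any
$c\in C_0$. Put $T=C_0\setminus\{c\}$ and choose a partition
$$B\setminus\{d_0,d_1\}=S_0\sqcup S_1,\qquad |S_0|=|S_1|=|T|=N/2-1.$$
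Take two stacks whose defining values of $x_{>k+1}$ differ only in the
coordinate $x_{k+2}$. Give the rows of the first stack the images
$$\{d_0,d_1\}\cup S_0\cup T\qquad\text{and}\qquad\{d_0,d_1\}\cup S_1\cup T,$$
and give the rows of the second stack the images
$$(B\setminus\{e\})\cup\{c\}\qquad\text{and}\qquad\{e\}.$$
The first three of these sets have exactly $N$ elements, so by (R1) the
corresponding rows are cliques of size $N$.

Suppose that $N$ colours suffice. Lemma~\ref{lem:tight} applies to $B$ in both
stacks. Let $\alpha_0$ and $\alpha_1$ be the colours of $d_0$ and $d_1$ in the
first stack. In the row containing $S_r$ in its image, the inputs with output
in $T$ must use exactly the colours of $S_{1-r}$. Therefore every colour other
than $\alpha_0$ and $\alpha_1$ is used in the first stack by an input with
output in $T$.

In the second stack, the input with output $c$ must have the colour $\beta$ of
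$e$, because all other colours occur in its row. Now apply (R3) twice. Since
$c$ and $T$ lie in $C_0$ and $c\notin T$, we get
$\beta\in\{\alpha_0,\alpha_1\}$. Since $e,d_0,d_1$ are distinct elements of
$B_0$, we get $\beta\notin\{\alpha_0,\alpha_1\}$. This is a contradiction.
\end{proof}

\section{Three colourings of the confusion graph}
In this section $h$ is an arbitrary network.

\subsection{Odd size and at least three letters}
\begin{prop}
\label{prop:upper3}
If $n=2k+1$ and $q\geq 3$, then $\chi(G_h)\leq qN$.
\end{prop}
\begin{proof}
Give every output $q$ \emph{slots}. Independently for each block, choose a
uniformly random bijection from its $qN$ slots to a fixed set of $qN$ colours.
The \emph{palette} of an output is the set of colours of its slots. Different
outputs in one block have disjoint palettes.

Suppose that, for every row $R$, the palettes of the outputs in $h(R)$ have a
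system of distinct representatives. Colour $x\in R$ by the representative of
$h(x)$. Inputs which collide at a level $\leq k$ then have different colours
because they lie in one row. Inputs which collide at a level $>k$ have
different colours because their palettes are disjoint. So it suffices to show
that Hall's condition holds in all $qN$ rows with positive probability.

If it fails in $R$, then there are $t$ outputs in $h(R)$ whose palettes lie in
a set of $t-1$ colours, where $4\leq q+1\leq t\leq N$. For given outputs and
colours this has probability at most $p^{qt}\leq p^{3t}$, with $p=(t-1)/(qN)$.
Hence the probability of a failure with a given $t$ in some row is at most
\begin{align*}
qN\binom Nt\binom{qN}{t-1}p^{3t}
&\leq qN\Big(\frac{eN}{t}\Big)^t\Big(\frac ep\Big)^{t-1}p^{3t}
=\frac{t-1}{e}\Big(\frac{e^2(t-1)^2}{q^2Nt}\Big)^t\\
&\leq\frac{t-1}{e}\,\beta^t\Big(1-\frac1t\Big)^{2t}
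\leq\frac{t-1}{e^3}\,\beta^t,
\end{align*}
where $\beta=e^2/9$. Finally,
$$\sum_{t\geq 4}(t-1)\beta^t=\frac{\beta^2}{(1-\beta)^2}-\beta^2-2\beta^3
<19.3<e^3.\qedhere$$
\end{proof}

\subsection{Odd size and two letters}
Let $n=2k+1$ and $q=2$. With palettes of size two the estimate above breaks
down. We will use the fact that not all inputs in a row collide, and we will
let each stack choose between two systems of palettes.

Call two outputs \emph{twins} if they differ only in coordinate $k+2$. Give
every pair of twins four slots, numbered $1$ to $4$. Independently for each
block, choose a uniformly random bijection from its $2N$ slots to a fixed set
of $2N$ colours. In the \emph{first splitting}, the twin with $y_{k+2}=0$ owns
the slots $1,2$ and the other twin owns $3,4$. In the \emph{second splitting},
they own $1,3$ and $2,4$ respectively. Once a splitting is fixed, every output
has a palette of two colours, and different outputs in one block have disjoint
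palettes.

\begin{defn}
For a row $R$, let $\Gamma_R$ be the following graph on $h(R)$. Two outputs are
adjacent if they lie in different blocks and, in addition, they either agree in
the first $k$ coordinates or lie in the image of the same line of $R$. We call
$R$ \emph{good} for a splitting if $\Gamma_R$ has a proper colouring in which
every output gets a colour from its palette.
\end{defn}

\begin{lem}
\label{lem:good}
If every stack has a splitting for which both of its rows are good, then
$\chi(G_h)\leq 2N$.
\end{lem}
\begin{proof}
Choose such a splitting for each stack, and give $x\in R$ the colour of $h(x)$
in $\Gamma_R$. Suppose that $x$ and $x'$ collide at level $i$. If $i\leq k+1$,
they lie in one stack, so they use the same splitting. Either their outputs lie
in one block and have disjoint palettes, or $i\leq k$ and their outputs are
adjacent in the graph of their common row. If $i\geq k+2$, their outputs lie in
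one block and are not twins, so their colours come from disjoint sets of slots
of that block.
\end{proof}

\begin{lem}
\label{lem:spectral}
The spectral radius of $\Gamma_R$ is at most $0.99N$.
\end{lem}
\begin{proof}
Let $H$ and $H'$ be the images of the two lines of $R$. Each has at most $N/2$
elements. Put $D=H\cap H'$. If $|D|\geq N/100$, then $\Gamma_R$ has at most
$0.99N$ vertices and we are done.

Otherwise, at most $N^2/100$ edges meet $D$, and these form a graph of spectral
radius at most $\sqrt{2N^2/100}<0.15N$. Let $M$ be the adjacency matrix of
$\Gamma_R-D$ and let $f$ be a real function on its vertices. For a block $B$,
write $u_B$ and $v_B$ for the sums of $f$ over $B\cap H\setminus D$ and
$B\cap H'\setminus D$. Write $\bar B$ for the other block with the same first
$k$ coordinates. Then
\begin{align*}
f^{T}Mf&=\Big(\sum_B u_B\Big)^2+\Big(\sum_B v_B\Big)^2
-\sum_B(u_B-v_{\bar B})^2\\
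&\leq\Big(\sum_B u_B\Big)^2+\Big(\sum_B v_B\Big)^2\leq\frac N2\,\|f\|^2.
\end{align*}
So in this case the spectral radius of $\Gamma_R$ is at most $0.65N$.
\end{proof}

\begin{defn}
Fix a row $R$ and a splitting. A \emph{chain} of length $\ell$ is a path
$y^1,\ldots,y^\ell$ of distinct vertices of $\Gamma_R$, together with colours
$c_0,\ldots,c_\ell$ such that the palette of $y^i$ is $\{c_{i-1},c_i\}$. It is
\emph{tangled} if $c_0,\ldots,c_\ell$ take at most $\ell-1$ different values.
\end{defn}

\begin{lem}
\label{lem:tangled}
A row without tangled chains is good.
\end{lem}
\begin{proof}
Suppose not, and let $V$ be a minimal set of vertices of $\Gamma_R$ which
cannot be coloured properly from the palettes. By minimality, for every
$y\in V$ and every colour $c$ in its palette, some neighbour of $y$ in $V$ also
has $c$ in its palette.

Take a longest chain in $V$. A neighbour of $y^\ell$ in $V$ with $c_\ell$ in
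its palette must belong to the chain, since otherwise we could extend the
chain. Thus $c_\ell$ occurs twice in $c_0,\ldots,c_\ell$. The same holds for
$c_0$. Since the chain is not tangled, the only coincidence is $c_0=c_\ell$,
and the neighbour just mentioned is $y^1$. So the chain closes up to a cycle.

No vertex of $V$ outside this cycle is adjacent to some $y^i$ and shares a
colour with it. Indeed, starting at such a vertex and going once around the
cycle, in the appropriate direction, would give a longer chain. Therefore we
can give $y^i$ the colour $c_i$ for all $i$, and colour the rest of $V$ by
minimality. This contradicts the choice of $V$.
\end{proof}

\begin{prop}
\label{prop:upper2}
If $n=2k+1$, $q=2$ and $k$ is sufficiently large, then $\chi(G_h)\leq 2N$.
\end{prop}
\begin{proof}
All constants in this proof are independent of $h$. We first show that, with
positive probability, all tangled chains are short and there are no small dense
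configurations of slots. After that, we show that these two properties imply
the hypothesis of Lemma~\ref{lem:good}.

Put $L=\lceil(\log N)^2\rceil$ and $\theta=0.995$. Fix a row, a splitting and
an integer $\ell\leq L$. By Lemma~\ref{lem:spectral}, there are at most
$N(0.99N)^{\ell-1}$ paths $y^1,\ldots,y^\ell$ in $\Gamma_R$. For each of them,
there are $2^\ell$ ways to order the two slots of every $y^i$. Reveal the
colours of these $2\ell$ slots in order. Given the past, a slot receives any
prescribed colour with probability at most $1/(2N-2L)$. To get a chain, the
first slot of $y^{i+1}$ has to repeat the colour of the second slot of $y^i$,
for all $i<\ell$. So, for large $N$, the expected number of chains of length
$\ell$ is at most
$$2N\Big(\frac{0.99N}{N-L}\Big)^{\ell-1}\leq 2N\theta^{\ell-1}.$$
In a tangled chain, moreover, at least two of the second slots repeat an
earlier colour. There are at most $\ell^2$ choices for these two slots, and
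each repetition has conditional probability at most $\ell/N$. So the expected
number of tangled chains of length $\ell$ is at most $2\ell^4\theta^{\ell-1}/N$.

There are $2N$ rows and two splittings. Choose an absolute constant $\ell_0$
with $8\sum_{\ell>\ell_0}\ell^4\theta^{\ell-1}<1/2$. The probability that there
is a chain of length at least $L$ is at most $8N^2\theta^{L-1}=o(1)$. Hence,
with probability at least $1/2-o(1)$,
\begin{enumerate}[i)]
\item every tangled chain has length at most $\ell_0$.
\end{enumerate}

For each stack, form the bipartite graph $\Sigma$ whose vertices are the
colours and the pairs of twins which meet the image of the stack. Each slot
gives an edge from its pair to its colour. There are at most $2N$ such pairs.
Define the \emph{excess} of a graph to be its number of edges minus its number
of vertices. The expected number of subgraphs of $\Sigma$ with $t\leq 2\ell_0$
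pairs, $m\leq 4t$ edges and $v\leq m$ colours is $O(N^{t+v-m})$, which is
$O(N^{-2})$ if the excess is at least $2$. Isolated colours can be discarded,
and there are $N$ stacks. Hence, with probability $1-o(1)$,
\begin{enumerate}[i)]
\setcounter{enumi}{1}
\item for every stack, all subgraphs of $\Sigma$ with at most $2\ell_0$ pairs
have excess at most $1$.
\end{enumerate}

Fix bijections for which i) and ii) both hold. Suppose that in some stack each
splitting has a row which is not good. By Lemma~\ref{lem:tangled}, there is a
tangled chain for each of the two splittings. Choose each of them as short as
possible. In such a chain the colours $c_0,\ldots,c_\ell$ take exactly $\ell-1$
values, and both $c_0$ and $c_\ell$ are repeated, because deleting $y^1$ or
$y^\ell$ leaves a chain which is not tangled.

Let $\Sigma_1,\Sigma_2\subseteq\Sigma$ be the subgraphs spanned by the slots of
the two chains. A chain of length $\ell$ as above gives $2\ell$ edges, $\ell-1$
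colours and at most $\ell$ pairs. By i) and ii), both subgraphs therefore have
excess exactly $1$, and neither chain contains two twins. In particular, every
pair in $\Sigma_1$ carries the slots $1,2$ or $3,4$, whereas every pair in
$\Sigma_2$ carries the slots $1,3$ or $2,4$. It follows that
$\Sigma_1\cap\Sigma_2$ is a proper subgraph of $\Sigma_1$.

The graph $\Sigma_1$ is connected and all its vertices have degree at least
$2$, so its non-empty proper subgraphs have strictly smaller excess. Thus
$\Sigma_1\cap\Sigma_2$ has excess at most $0$, also if it is empty. Then
$\Sigma_1\cup\Sigma_2$ has excess at least $2$, which contradicts ii). We
conclude by Lemma~\ref{lem:good}.
\end{proof}

\subsection{Even size and many letters}
Let $n=2k$ with $k\geq 2$. Now there are no colours to spare, because $G_h$ may
contain a clique of size $N$. We construct a colouring with values in
$A^{k-1}\times A$. Its first component takes care of the levels $>k$, and its
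second component of the other levels.

A \emph{cell} is a non-empty set consisting of all inputs in a given row with a
given value of $h(x)_{\leq k}$. Call it \emph{large} if it has more than $N/2$
elements. A row has at most one large cell. Its other cells can be arranged in
at most three \emph{groups}, each containing at most $N/2$ inputs: start with
one group per cell and merge two groups whenever the bound allows it.

\begin{defn}
The \emph{tests} of a row $R$ are the following weighted sets of outputs, each
of which comes with a \emph{density} $\delta$.
\begin{itemize}
\item The image of a line of $R$, with all weights equal to $1$, and
$\delta=1$.
\item The image of a group of $R$, with the weights
$w(y)=\min(2,|R\cap h^{-1}(y)|)$, and $\delta=q/2$.
\end{itemize}
\end{defn}
\noindent A row has at most $q+3\leq 2q$ tests if $q\geq 3$, and a test has
total weight at most $\delta q^{k-1}$.

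We recall the Chernoff bounds (see Section 1.6 in~\cite{DP}). Let $X$ be a sum
of independent random variables with values in $[0,b]$, and let
$\mathbb E X\leq\mu$. Then
\begin{align}
\label{eq:chernoff1}
\mathbb P(X>(1+\varepsilon)\mu)&\leq\exp(-\varepsilon^2\mu/3b)
&&\text{for }0<\varepsilon<1,\\
\label{eq:chernoff2}
\mathbb P(X>t)&\leq 2^{-t/b}&&\text{for }t>2e\mu.
\end{align}

\begin{lem}
\label{lem:gamma}
If $q$ exceeds an absolute constant, there is a map
$\gamma\colon A^n\to A^{k-1}$ with the following properties.
\begin{enumerate}[i)]
\item Inputs which collide at a level $>k$ have different values of $\gamma$.
\item On each row, $\gamma(x)$ only depends on $h(x)$.
\item For each row and each value of $\gamma$, the outputs with that value have
total weight at most $q^{1/3}$ in the test of any line, and at most $3q/4$ in
the test of any group.
\end{enumerate}
\end{lem}
\begin{proof}
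We define the coordinates $\gamma_j$ for $j=k-1,\ldots,1$, in that order.
Writing $i=k+1+j$, put
\begin{equation}
\label{eq:gamma}
\gamma_j(x)=\pi\big[x_{\geq i},\gamma_{>j}(x),h(x)_{<i}\big]\big(h(x)_i\big),
\end{equation}
where the $\pi[\,\cdot\,,\cdot\,,\cdot\,]$ are permutations of $A$, still to be
chosen.

Properties i) and ii) hold for any choice. For ii), note that $x_{\geq i}$ is
constant on rows. For i), suppose that $x$ and $x'$ collide at a level $>k$,
and let $i=k+1+j$ be the first coordinate in which their outputs differ. Then
$j\geq 1$ and $x_{\geq i}=x'_{\geq i}$. Either $\gamma_{>j}$ already separates
$x$ and $x'$, or the same permutation is used for both in~\eqref{eq:gamma} and
$\gamma_j$ separates them. The same argument shows, for $0\leq j\leq k-1$, that
\begin{equation}
\label{eq:injective}
\text{different outputs of a row with the same }y_{\leq k+1+j}
\text{ have different values of }\gamma_{>j}.
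\end{equation}

Put $P_j=\prod_{l=j}^{k-2}(1+q^{-l/4})$ for $1\leq j\leq k-1$. For large $q$,
we have $1\leq P_j\leq 1.1$ for all $j$ and $k$. We choose the permutations so
that, in every test, the outputs with any given value of $\gamma_{>j}$ have
total weight at most $\delta q^jP_j$. For $j=k-1$ there is nothing to choose
and this is true. Suppose that it has been achieved for some $j\geq 1$, and
consider the choice of $\gamma_j$.

Fix the values of $x_{\geq i}$ and $\gamma_{>j}$. Different values involve
disjoint families of permutations and disjoint sets of requirements, so they
can be treated separately. For each value of $h(x)_{<i}$, choose the
corresponding permutation uniformly and independently. There are $q^j$ rows
with the given $x_{\geq i}$. Take a test of one of these rows and a letter
$a\in A$, for which there are at most $2q^{j+2}$ possibilities in total. Let
$X$ be the total weight of the outputs in the test which have the given
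$\gamma_{>j}$ and satisfy $\gamma_j=a$.

By~\eqref{eq:injective}, each permutation contributes at most one output to
$X$. So $X$ is a sum of independent random variables with values in $[0,2]$,
and in $[0,1]$ for the test of a line. Its mean is at most
$\mu=\delta q^{j-1}P_j$.

If $j\geq 2$, apply~\eqref{eq:chernoff1} with $\varepsilon=q^{-(j-1)/4}$ and
put $z=q^{(j-1)/2}\geq\sqrt q$. The probability that some $X$ exceeds
$(1+\varepsilon)\mu=\delta q^{j-1}P_{j-1}$ is at most
$$2q^{j+2}e^{-z/6}\leq 2z^8e^{-z/6},$$
which is less than $1$ for large $q$, independently of $j$. This gives the
inductive step.

If $j=1$, then $\mu\leq 1.1$ for a line and $\mu\leq 0.55q$ for a group. Use
\eqref{eq:chernoff2} in the first case, and \eqref{eq:chernoff1} with
$\varepsilon=1/3$ and the bound $0.55q$ in the second. The probability that
some $X$ violates iii) is at most $2q^3\big(2^{-q^{1/3}}+e^{-q/100}\big)$,
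which is again less than $1$ for large $q$.
\end{proof}

\begin{prop}
\label{prop:even}
If $n=2k$ and $q$ exceeds an absolute constant, then $\chi(G_h)\leq N$.
\end{prop}
\begin{proof}
For $k=1$, colour $x$ by $h(x)_2$. For $k\geq 2$, take $\gamma$ as in
Lemma~\ref{lem:gamma}. Fix a row and a value of $\gamma$, and only consider
inputs in that row with that value. It suffices to assign letters
$\eta(x)\in A$ to them, such that two inputs with different outputs get
different letters whenever they lie in the same cell or in the same line. Doing
so for all rows and all values gives a proper colouring $(\gamma,\eta)$ with
$N$ colours. We will use only one letter for each output in each line.

On the large cell, if there is one, put $\eta(x)=h(x)_{k+1}$. This separates
different outputs of that cell, by~\eqref{eq:injective} with $j=0$.

Treat the other outputs $y$ one at a time, using at most $w(y)$ letters for
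each. Let $F$ be the set of letters not yet used in the cell of $y$. By
Lemma~\ref{lem:gamma} iii), we have $|F|\geq q/4$, and at most $q^{1/3}$
letters have been used in any given line. If $w(y)=1$, there is only one input
with output $y$, and we give it a letter in $F$ which is unused in its line.

If $w(y)=2$, draw two letters from $F$ uniformly and independently. The
probability that both have been used in a given line is at most $16q^{-4/3}$.
There are $q$ lines, so for $q>16^3$ we can choose the two letters such that
one of them is unused in every line. In each line, give such an unused letter
to the inputs with output $y$.
\end{proof}

\section{The worst-case cost}
It remains to translate the bounds of the last two sections back into numbers
of automata.

\begin{thm}
\label{thm:main}
There are absolute constants $n_0$ and $q_0$ such that the following holds for
all $n\geq 2$ and $q\geq 2$.
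\begin{enumerate}[i)]
\item If $n$ is odd, and $q\geq 3$ or $n\geq 7$, then
$\kappa_{n,q}\geq(n+1)/2$.
\item If $q\geq 3$ or $n\geq n_0$, then
$\lfloor n/2\rfloor\leq\kappa_{n,q}\leq\lfloor n/2\rfloor+1$.
\item If $n$ is even and $q\geq q_0$, then $\kappa_{n,q}=n/2$.
\end{enumerate}
\end{thm}
\begin{proof}
We use Lemma~\ref{lem:chromatic} throughout. Propositions~\ref{prop:lower3}
and~\ref{prop:lower2} give networks with $\chi(G_h)>q^k$, and hence with
$\kappa(h)\geq k+1$. This proves i).

For odd $n$, the upper bound in ii) follows from Propositions~\ref{prop:upper3}
and~\ref{prop:upper2}. For $n=2k$, it then follows from
$\kappa_{2k,q}\leq\kappa_{2k+1,q}$. This inequality and the lower bound in ii)
are Lemma~\ref{lem:basic}.

Finally, iii) follows from that same lower bound and
Proposition~\ref{prop:even}.
\end{proof}

\begin{cor}
The formula $\kappa_{n,q}=\lfloor n/2\rfloor$, conjectured in~\cite{BGPST} for
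$q=2$, is false for every $q\geq 2$. We have
$$\kappa_{n,q}=\lceil n/2\rceil$$
for all odd $n\geq 3$ if $q\geq 3$, for all sufficiently large odd $n$ if
$q=2$, and for all $n\geq 2$ if $q$ is sufficiently large.
\end{cor}

\end{document}
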